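\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tor}[1]{T^{(#1,\omega)}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A compactness proof of the Coulomb gauge theorem\\
in non-associative gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
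\maketitle

\begin{abstract}
We give a short proof of Grigorian's existence theorem for the Coulomb gauge
in non-associative gauge theory. The theorem concerns a bundle of compact
smooth loops, with a fixed connection, over a closed manifold. It states that
a section whose torsion is small in $W^{k-1,r}$, with $kr$ larger than the
dimension, is gauge equivalent to one with small divergence-free torsion. We
prove more: smallness in $L^{1}$ is enough, the gauge transformation is always
smooth, and the new torsion is zero. The proof rests on Rellich's compactness
theorem and uses no elliptic theory. A separate argument bounds the gauge
transformation linearly in terms of the torsion. The results apply in
particular to isometric $G_{2}$-structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the main theorem of Grigorian's paper
\cite{GCoulomb}, on the existence of the Coulomb gauge in non-associative
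gauge theory. In this theory, introduced in \cite{GLoops}, gauge
transformations take values in a smooth loop, such as the unit octonions. It
is built from the following data:

\begin{enumerate}
\item A smooth loop $\LL$, its tangent space $\fl$ at the identity, and its
Lie group $\Psi$ of pseudoautomorphisms.

\item A principal $\Psi$-bundle $\cP\to M$ with a connection $\omega$. It has
two associated bundles $\cQ$ and $\cQ'$ with fiber $\LL$, and an associated
vector bundle $\cA$ with fiber $\fl$.

\item A section $s$ of $\cQ$. Its covariant derivative, read as an
$\cA$-valued $1$-form, is the \emph{torsion} $\tor{s}$.

\item The \emph{loop gauge transformations} $s\mapsto As$, where $A$ is a
section of $\cQ'$.
\end{enumerate}

A section is in \emph{Coulomb gauge} if $(d^{\omega})^{*}\tor{s}=0$. In the
motivating example, sections describe the $G_{2}$-structures with a given
metric, and the condition reads $\operatorname{div}T=0$ \cite{GOcto}.
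Solutions were first sought as limits of a heat flow, by Grigorian
\cite{GFlow}, by Dwivedi, Gianniotis and Karigiannis \cite{DGK}, and by
Loubeau and S\'{a} Earp \cite{LS}, among others.

For general loops, the only earlier existence proof that we know is the one in
\cite{GCoulomb}. It derives evolution equations along the loop exponential
map and estimates their solutions to all orders. It then inverts a Laplacian,
applies a quantitative implicit function theorem in Banach spaces, and ends
with elliptic regularity. We need none of these steps to prove the following.

\begin{thmalpha}\label{thmA}
Let $\LL$ be a compact smooth loop, $(M,g)$ a closed Riemannian manifold of
dimension $n\geq2$, and $\omega$ a smooth connection on a principal
$\Psi$-bundle $\cP\to M$. Let $k$ be an integer and $1\leq r\leq\infty$, with
$kr>n$. Then there are $\delta\in(0,1]$ and $K\in(0,\infty)$ with the
following property. For each smooth section $s$ of $\cQ$ with
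$\norm{\tor{s}}_{W^{k-1,r}}<\delta$, there is a smooth section $A$ of $\cQ'$
such that
\begin{gather}
(d^{\omega})^{*}\tor{As}=0,\label{coulomb}\\
\norm{\tor{As}}_{W^{k-1,r}}\leq K\norm{\tor{s}}_{W^{k-1,r}}
\Bigl(1+\norm{\tor{s}}_{W^{k-1,r}}^{k-1}\Bigr),\label{bound}
\end{gather}
and the inequality is strict unless $\tor{s}=0$.

In fact, there is $\varepsilon>0$ such that each smooth section $s$ with
$\norm{\tor{s}}_{L^{1}}<\varepsilon$ admits a smooth $A$ with $\tor{As}=0$.
\end{thmalpha}

The first paragraph is the main theorem of \cite{GCoulomb}, except that there
$A$ is of class $W^{k,r}$ and is shown to be smooth only when $(k-1)r\geq n$.
We have corrected two points of wording. The inequality \eqref{bound} is
printed there as strict in all cases, which is impossible when $\tor{s}=0$.
Also, the statement there reads $r\geq0$, but its Sobolev spaces are defined
for $1\leq r\leq\infty$. Example \ref{exTorus} shows that this restriction is
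needed.

The idea is simple. Division in the loop carries any section to any other, so
a single torsion-free section solves the problem for every $s$. If there is no
torsion-free section, then compactness keeps the torsion away from zero, and
no section satisfies the hypothesis once $\delta$ is small.

For the unit octonions we obtain the next statement. It contains the theorem
of \cite{GCoulomb} on $G_{2}$-structures with divergence-free torsion.

\begin{thmalpha}\label{thmB}
For each closed Riemannian $7$-manifold $(M,g)$ there is $\varepsilon>0$ with
the following property. If a smooth $G_{2}$-structure with metric $g$ has
torsion $T$ with $\norm{T}_{L^{1}}<\varepsilon$, then some smooth unit
octonion section $V$ transforms it into a $G_{2}$-structure with torsion
$T^{(V)}=0$.
\end{thmalpha}

The construction in \cite{GCoulomb} also yields a fact that its main theorem
does not record: $A=\exp_{s}(\xi)$, with $\xi$ bounded by the torsion. We
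recover this bound too. We also show that the passage to torsion-free sections
loses nothing, because there are no other Coulomb gauges with small torsion.

\begin{thmalpha}\label{thmC}
In the setting of Theorem \ref{thmA}, there are $\delta',C>0$ such that the
following hold for each $s\in W^{k,r}(\cQ)$ with
$\norm{\tor{s}}_{W^{k-1,r}}<\delta'$.
\begin{enumerate}
\item If $(d^{\omega})^{*}\tor{s}=0$, then $\tor{s}=0$.
\item If $s$ is smooth, then there is a smooth section $\xi$ of $\cA$ such
that $\exp_{s}(\xi)s$ is torsion-free and
$\norm{\xi}_{W^{k,r}}\leq C\norm{\tor{s}}_{W^{k-1,r}}$.
\end{enumerate}
\end{thmalpha}

Gap phenomena of this kind are known in other settings. The closest precedent
for our argument is due to He \cite[Section 2]{He}. He uses Rellich's theorem,
and the smoothness of weakly parallel tensors, to bound $\int|\nabla J|^{2}$
from below over the almost complex structures compatible with a non-K\"{a}hler
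metric. Lemma \ref{lemCompact} is the same argument, carried out in $L^{1}$
and for an arbitrary compact fiber. For $H$-structures, Fadel, Loubeau, Moreno
and S\'{a} Earp \cite{FLMS}, extending work of He and Li \cite{HeLi}, prove
that the harmonic flow takes a structure with uniformly small torsion to a
torsion-free one. They also prove, by $\varepsilon$-regularity, that harmonic
structures of small energy are torsion-free; part 1 of Theorem \ref{thmC} is
an analog of this, under a stronger smallness assumption. For vector bundles,
Ballmann, Br\"{u}ning and Carron \cite{BBC} estimate the gap in terms of
holonomy. Our contribution is the observation that such a gap proves the
Coulomb gauge theorem for all compact loops, together with Theorem \ref{thmC}.

The paper is arranged as follows. Section \ref{secLoops} recalls the
definitions concerning loops. Section \ref{secMaps} defines the torsion and
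proves the compactness lemma. Section \ref{secGauge} deduces Theorem
\ref{thmA} and then proves Theorem \ref{thmC}. Section \ref{secG2} treats
$G_{2}$-structures. The whole proof of Theorem \ref{thmA} consists of Lemma
\ref{lemCompact} and the first two paragraphs of Section \ref{secGauge}. The
Appendix serves only Theorem \ref{thmC}. From \cite{GCoulomb,GLoops} we take
definitions and notation, but no results.

\section{Smooth loops}\label{secLoops}

\begin{definition}
A \emph{smooth loop} is a manifold $\LL$ with a smooth product and an identity
element $1$, such that all left and right translations are diffeomorphisms.
\end{definition}

The \emph{right quotient} $p/q$ is defined by $(p/q)q=p$. It is smooth in
$(p,q)$, since $(p,q)\mapsto(pq,q)$ is a bijective local diffeomorphism. Put
$\fl=T_{1}\LL$, and let $\rho_{q}:\fl\to T_{q}\LL$ be the differential at $1$
of $p\mapsto pq$. This is an isomorphism that depends smoothly on $q$.

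\begin{definition}
A diffeomorphism $h$ of $\LL$ is a \emph{pseudoautomorphism} if there is a
diffeomorphism $h'$ such that
\begin{equation}\label{pseudo}
h(pq)=h'(p)h(q)\qquad\text{for all }p,q\in\LL.
\end{equation}
\end{definition}

As in \cite{GCoulomb}, the group $\Psi$ of pseudoautomorphisms is assumed to
be a finite-dimensional Lie group acting smoothly. Taking $p=1$ in
\eqref{pseudo} gives $h'(1)=1$, so $h'$ has a differential
$h'_{*}:\fl\to\fl$. Replacing $p$ by $p/q$ in \eqref{pseudo}, or
differentiating at $p=1$, gives
\begin{equation}\label{equiv}
h'(p/q)=h(p)/h(q),\qquad dh\circ\rho_{q}=\rho_{h(q)}\circ h'_{*}.
\end{equation}

\section{Loop-valued maps}\label{secMaps}

From now on $\LL$ is compact, $(M,g)$ is closed, and $\cP$ and $\omega$ are
fixed. The actions $h$, $h'$ and $h'_{*}$ define the associated bundles $\cQ$,
$\cQ'$ and $\cA$, respectively. By \eqref{pseudo} and \eqref{equiv}, the loop
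operations pass to smooth fiberwise operations: a product
$\cQ'_{x}\times\cQ_{x}\to\cQ_{x}$, a quotient
$\cQ_{x}\times\cQ_{x}\to\cQ'_{x}$, and isomorphisms
$\rho_{q}:\cA_{x}\to T_{q}(\cQ_{x})$ for $q\in\cQ_{x}$.

A section $s$ of $\cQ$ is the same thing as an equivariant map $\cP\to\LL$.
The covariant derivative $d^{\omega}s$ is the derivative of this map along
horizontal vectors. Equivalently, it is the vertical part $ds-H_{s}$ of
$ds:TM\to T\cQ$, where $H_{q}:T_{x}M\to T_{q}\cQ$ is the horizontal lift at
$q\in\cQ_{x}$ defined by $\omega$.

\begin{definition}
The \emph{torsion} of $s$ is the $\cA$-valued $1$-form
$\tor{s}=\rho_{s}^{-1}d^{\omega}s$. Thus
\begin{equation}\label{ds}
ds=H_{s}+\rho_{s}\tor{s}.
\end{equation}
\end{definition}

Fix a fiber metric on $\cA$, and let $(d^{\omega})^{*}$ be the formal adjoint
of $d^{\omega}$ on sections of $\cA$. Put
$\norm{\chi}_{W^{j,r}}=\sum_{m=0}^{j}\norm{\nabla^{m}\chi}_{L^{r}}$, where
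$\nabla$ is induced by $\omega$ and the Levi-Civita connection. In
\cite{GCoulomb} the metric on $\cA_{x}$ may depend smoothly on the point
$s(x)\in\cQ_{x}$. This changes nothing below, since all these metrics are
uniformly equivalent by the compactness of $\cQ$.

We use Rellich's theorem in the following form: on a closed manifold, a
bounded sequence in $W^{1,1}$ has a subsequence that converges in $L^{1}$ and
almost everywhere. This is \cite[Theorem 6.3]{AF}, applied in charts.

\begin{lemma}\label{lemCompact}
Let $s_{i}$ be smooth sections of $\cQ$ with $\norm{\tor{s_{i}}}_{L^{1}}\to0$.
Then a subsequence converges almost everywhere to a smooth section $z$ with
$\tor{z}=0$.
\end{lemma}

\begin{proof}
Embed the compact manifold $\cQ$ in some $\RR^{N}$. Then $H_{q}$ and
$\rho_{q}$ are linear maps into $\RR^{N}$. They are smooth in $q\in\cQ$, and
hence uniformly bounded. By \eqref{ds}, the sequence $s_{i}$ is bounded in
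$W^{1,1}(M,\RR^{N})$. So a subsequence converges in $L^{1}$ and almost
everywhere to a map $z$. Since the fibers are closed, $z(x)\in\cQ_{x}$ for
almost every $x$.

Now $H_{s_{i}}\to H_{z}$ in $L^{1}$ by dominated convergence, while
$\rho_{s_{i}}\tor{s_{i}}\to0$ in $L^{1}$. Passing to the limit in \eqref{ds}
gives
\begin{equation}\label{dz}
dz=H_{z}
\end{equation}
in the sense of distributions. The right side is bounded, so $z$ is Lipschitz
after a change on a null set. By continuity, $z(x)\in\cQ_{x}$ for every $x$.
If $z$ is of class $C^{j}$, $j\geq0$, then so is $H_{z}$, and \eqref{dz} shows
that $z$ is of class $C^{j+1}$. Hence $z$ is smooth, and \eqref{dz} says that
$\tor{z}=0$.
\end{proof}

\section{Gauge theory}\label{secGauge}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\cQ$ has a smooth torsion-free section, put $\varepsilon=1$. If it has
none, Lemma \ref{lemCompact} gives $\varepsilon>0$ such that
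$\norm{\tor{s}}_{L^{1}}\geq\varepsilon$ for every smooth section $s$. In
either case, if a smooth section $s$ satisfies
$\norm{\tor{s}}_{L^{1}}<\varepsilon$, then there is a smooth torsion-free
section $z$. The quotient $A=z/s$ is a smooth section of $\cQ'$ with $As=z$.
Therefore $\tor{As}=0$, which proves the last assertion.

Since $kr>n$, we have $k\geq1$. H\"{o}lder's inequality gives
$\norm{\tor{s}}_{L^{1}}\leq c\norm{\tor{s}}_{W^{k-1,r}}$, with $c>0$
independent of $s$. Take $\delta=\min\{1,\varepsilon/c\}$ and $K=1$. If
$\norm{\tor{s}}_{W^{k-1,r}}<\delta$, then the section $A$ above exists, and
the left sides of \eqref{coulomb} and \eqref{bound} vanish. The right side of
\eqref{bound} is positive unless $\tor{s}=0$.
\end{proof}

\begin{remark}
The constants depend on $\omega$, as they do in \cite{GCoulomb}, where the
connection is fixed first and $\delta$ involves the inverse of its Laplacian.
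This is what makes a soft argument possible. Our proof says nothing about
gauge-fixing results, such as Uhlenbeck's \cite{Uhlenbeck}, whose constants
are uniform over a family of connections.
\end{remark}

\begin{example}\label{exTorus}
Let $\LL=\RR/\ZZ$ and $M=\RR^{2}/\ZZ^{2}$. Translations of $\LL$ are
pseudoautomorphisms, so the trivial bundle has a connection with
$\tor{s}=ds+\frac12dx$. The integral of this form over each circle
$y=\mathrm{const}$ lies in $\frac12+\ZZ$. Thus
$\norm{\tor{s}}_{L^{1}}\geq\frac12$, which illustrates the gap. In Coulomb
gauge the torsion is harmonic, hence constant, so $|\tor{s}|\geq\frac12$
everywhere.

This example shows that Theorem \ref{thmA} fails for $0<r<1$ (compare
\cite{Peetre}). Every form $\frac12f(x)\,dx$, with $f$ smooth and periodic of
mean $1$, is the torsion of a section. It is therefore enough to make
$\sum_{j\leq m}\int|f^{(j)}|^{r}$ arbitrarily small, for any given $m$. For
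$m=0$, take a narrow bump. To pass from $m-1$ to $m$, replace $f^{(m)}$ on
each interval of a fine partition by a very narrow bump with the same
integral, and integrate back to a periodic function of mean $1$. This changes
$f$ arbitrarily little in $C^{m-1}$ and makes $\int|f^{(m)}|^{r}$ arbitrarily
small.
\end{example}

We turn to Theorem \ref{thmC}. For $\xi\in\fl$, let $t\mapsto E(t\xi,q)$ be
the integral curve through $q$ of the vector field $p\mapsto\rho_{p}\xi$ on
the compact manifold $\LL$. The loop exponential map of \cite{GCoulomb} is
defined by $\exp_{q}(\xi)q=E(\xi,q)$. The map $E$ is smooth, and
\[
E(0,q)=q,\qquad\partial_{1}E(0,q)=\rho_{q},\qquad
h(E(\xi,q))=E(h'_{*}\xi,h(q)),
\]
where the last identity follows from \eqref{equiv}. So $E$ defines a smooth
fiberwise map $\cA\times_{M}\cQ\to\cQ$. By the finite-dimensional inverse
function theorem and compactness, $(\xi,q)\mapsto(E(\xi,q),q)$ maps a
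neighborhood of $\{\xi=0\}$ diffeomorphically onto a neighborhood of the
diagonal in $\cQ\times_{M}\cQ$. Near the diagonal we thus have a smooth
$\cA$-valued map $\Lambda$ with
\[
E(\Lambda(p,q),q)=p,\qquad\Lambda(q,q)=0.
\]

\begin{lemma}\label{lemChart}
Let $z$ be a smooth torsion-free section. There is a smooth fiber-preserving
map $B:\cA\to\operatorname{End}\cA$ with $B(0)=\mathrm{id}$ such that, for
sections $\eta$ of $\cA$,
\begin{equation}\label{chart}
\tor{E(\eta,z)}=B(\eta)\,d^{\omega}\eta
\end{equation}
at every point where $\eta$ is differentiable.
\end{lemma}

\begin{proof}
Regard $\eta$ and $z$ as equivariant maps on $\cP$, and differentiate
$E(\eta,z)$ along horizontal vectors. Since $d^{\omega}z=0$, the result is
$\partial_{1}E(\eta,z)\,d^{\omega}\eta$. So we may take
$B(v)=\rho_{E(v,z)}^{-1}\circ\partial_{1}E(v,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
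Write $\norm{\cdot}_{j}$ for the $W^{j,r}$ norm. If the theorem is false, then
for each $i$ there is a counterexample $s_{i}$ with $\delta'=1/i$ and $C=i$.
Put $T_{i}=\tor{s_{i}}$ and $t_{i}=\norm{T_{i}}_{k-1}$, so that $t_{i}\to0$.
We reach a contradiction by proving both assertions for large $i$ in a
subsequence, with a constant independent of $i$. The symbol $\lesssim$ hides
only such constants.

Since $kr>n$, we have $W^{k-1,r}\subset L^{p}$ for some $p\in(n,\infty)$.
Sections of class $W^{1,p}$ are continuous and differentiable almost
everywhere, so \eqref{ds} and the proof of Lemma \ref{lemCompact} apply to
them unchanged. By \eqref{ds}, the $s_{i}$ are bounded in
$W^{1,p}(M,\RR^{N})$, which embeds compactly in $C^{0}$. Hence a subsequence
converges uniformly to a smooth torsion-free section $z$. For large $i$ put
$\eta_{i}=\Lambda(s_{i},z)\in W^{1,p}(\cA)$. Then $\eta_{i}\to0$ uniformly,
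and by Lemma \ref{lemChart},
\[
s_{i}=E(\eta_{i},z),\qquad T_{i}=B(\eta_{i})\,d^{\omega}\eta_{i}.
\]

Suppose that $(d^{\omega})^{*}T_{i}=0$. Since $p>2$, we may test this equation
against $\eta_{i}$. As $B(\eta_{i})\to\mathrm{id}$ uniformly, for large $i$ we
get
\[
0=\int_{M}\langle B(\eta_{i})\,d^{\omega}\eta_{i},d^{\omega}\eta_{i}\rangle
\geq\tfrac12\norm{d^{\omega}\eta_{i}}_{L^{2}}^{2}.
\]
Thus $T_{i}=0$, which is the first assertion.

Now suppose that $s_{i}$, and hence $\eta_{i}$, is smooth. Write
$\eta_{i}=\kappa_{i}+\zeta_{i}$, where $\kappa_{i}$ is the $L^{2}$-orthogonal
projection of $\eta_{i}$ onto the space of parallel sections of $\cA$. This
space is finite-dimensional, so $\kappa_{i}\to0$ in $C^{k}$, and then
$\zeta_{i}\to0$ uniformly. The three parts of Lemma \ref{lemSob} give
\[
\norm{\zeta_{i}}_{k}\lesssim\norm{d^{\omega}\zeta_{i}}_{k-1}
=\norm{B(\eta_{i})^{-1}T_{i}}_{k-1}
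\lesssim(1+\norm{\eta_{i}}_{k})\,t_{i}
\lesssim(1+\norm{\zeta_{i}}_{k})\,t_{i}.
\]
Since $t_{i}\to0$, it follows that $\norm{\zeta_{i}}_{k}\lesssim t_{i}$ for
large $i$.

For small $u,v$ in the same fiber of $\cA$, put
$G(u,v)=\Lambda\bigl(E(u,z),E(u+v,z)\bigr)$, and let
$\xi_{i}=G(\kappa_{i},\zeta_{i})$. Then
$\exp_{s_{i}}(\xi_{i})s_{i}=E(\xi_{i},s_{i})=E(\kappa_{i},z)$, which is
torsion-free by \eqref{chart}. Since $G(u,0)=0$, we have $G(u,v)=G_{1}(u,v)v$,
where $G_{1}(u,v)=\int_{0}^{1}\partial_{2}G(u,tv)\,dt$ is smooth. Applying
Lemma \ref{lemSob} again,
\[
\norm{\xi_{i}}_{k}\lesssim
\bigl(1+\norm{\kappa_{i}}_{k}+\norm{\zeta_{i}}_{k}\bigr)\norm{\zeta_{i}}_{k}
\lesssim t_{i}.
\]
This is the second assertion.
\end{proof}

\begin{remark}
Fix any $K$, and suppose that
$\norm{\tor{s}}_{W^{k-1,r}}<\min\{1,\delta'/(2K)\}$. By part 1 of Theorem
\ref{thmC}, \emph{every} $A\in W^{k,r}(\cQ')$ that satisfies \eqref{coulomb}
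and \eqref{bound} has $\tor{As}=0$. So for small torsion any proof of the
theorem, including that of \cite{GCoulomb}, produces a torsion-free section.
\end{remark}

\section{$G_{2}$-manifolds}\label{secG2}

We recall the spinorial description of $G_{2}$-structures \cite{ACFH,GOcto}. A
$G_{2}$-structure on a $7$-manifold with metric $g$ determines an orientation,
a spin structure $\cP$, and a unit section $s$ of the real spinor bundle
$\mathcal{S}$. With the normalization of \cite{GCoulomb}, its torsion is the
$TM$-valued $1$-form $T$ given by
\begin{equation}\label{spinor}
\nabla_{X}s=T(X)\cdot s,
\end{equation}
where the dot is Clifford multiplication. This is the setting of Section
\ref{secMaps}, with $\LL$ the unit octonions, $\Psi=\operatorname{Spin}(7)$,
and $\omega$ the Levi-Civita connection. Here $\cQ$ is the unit sphere bundle
of $\mathcal{S}$, $\cQ'$ is the unit sphere bundle of the octonion bundle
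$\RR\oplus TM$, and $\cA=TM$. Equation \eqref{spinor} says that $T=\tor{s}$. A
unit octonion section $V$ gives the $G_{2}$-structure of the spinor $Vs$,
which has metric $g$ and torsion $T^{(V)}=\tor{Vs}$.

\begin{proof}[Proof of Theorem \ref{thmB}]
A closed manifold has finitely many orientations and spin structures. Apply
the last assertion of Theorem \ref{thmA} to each of them, and take the
smallest $\varepsilon$.
\end{proof}

\begin{remark}
In this case there is an explicit threshold in $L^{2}$. Let $M$ be connected,
and let $\lambda$ be the least positive eigenvalue of $\nabla^{*}\nabla$ on
$\mathcal{S}$. By \eqref{spinor}, $|\nabla s|=|T|$. So if
$\norm{T}_{L^{2}}^{2}<\lambda\operatorname{Vol}(M)$, then the Rayleigh
quotient of $s$ is less than $\lambda$, and there is a nonzero parallel spinor
$z$. It has constant length, which we may take to be $1$, and then $V=z/s$
satisfies $T^{(V)}=0$.
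\end{remark}

\appendix

\section{Appendix}

The following standard inequalities are used only for Theorem \ref{thmC}. The
second is Moser's composition estimate. Sections below are smooth sections of
vector bundles over $M$, with fixed metrics and connections, and
$\norm{\cdot}_{j}$ is the $W^{j,r}$ norm.

\begin{lemma}\label{lemSob}
Let $1\leq r\leq\infty$ and $kr>n$.
\begin{enumerate}
\item For a smooth fiberwise bilinear product and $0\leq j\leq k$, we have
$\norm{uv}_{j}\lesssim\norm{u}_{k}\norm{v}_{j}$.
\item Let $F$ be a smooth fiber-preserving map between vector bundles, defined
near the disc bundle of radius $R$. If $|u|\leq R$ everywhere, then
$\norm{F(u)}_{k}\lesssim1+\norm{u}_{k}$.
\item If $u$ is $L^{2}$-orthogonal to all parallel sections, then
$\norm{u}_{k}\lesssim\norm{\nabla u}_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $kr>n$, the Sobolev embedding theorem \cite[Theorem 4.12]{AF} gives
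$W^{k-a,r}\subset L^{kr/a}$ for $0\leq a\leq k$, where $kr/0=\infty$. For
$a+b\leq j$, H\"{o}lder's inequality then gives
\[
\bigl\lVert\,|\nabla^{a}u|\,|\nabla^{b}v|\,\bigr\rVert_{L^{r}}
\leq\norm{\nabla^{a}u}_{L^{kr/a}}\norm{\nabla^{b}v}_{L^{kr/(k-a)}}
\lesssim\norm{u}_{k}\norm{v}_{a+b}.
\]
Part 1 follows by the Leibniz rule.

By the chain rule, the derivatives of $F(u)$ of order at most $k$ are bounded
by a constant times a finite sum of products
$|\nabla^{a_{1}}u|\cdots|\nabla^{a_{m}}u|$, where $m\geq0$, each $a_{l}\geq1$,
and $\sum a_{l}\leq k$. Apply H\"{o}lder's inequality and the
Gagliardo--Nirenberg inequality \cite{Nirenberg}
\[
\norm{\nabla^{a}u}_{L^{kr/a}}\lesssim
\norm{u}_{L^{\infty}}^{1-a/k}\norm{u}_{k}^{a/k},\qquad1\leq a\leq k.
\]
Each product has $L^{r}$ norm
$\lesssim\norm{u}_{k}^{(a_{1}+\dots+a_{m})/k}\leq1+\norm{u}_{k}$, which proves
part 2.

For part 3, it is enough to show that
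$\norm{u}_{L^{r}}\lesssim\norm{\nabla u}_{L^{r}}$. Otherwise there are
sections $u_{i}$, orthogonal to the parallel sections, with
$\norm{u_{i}}_{L^{r}}=1$ and $\norm{\nabla u_{i}}_{L^{r}}\to0$. The embedding
$W^{1,r}\subset L^{r}$ is compact, so a subsequence converges in $L^{r}$ to
some $u\neq0$ with $\nabla u=0$ weakly. In a local frame this reads
$du=-\Gamma u$ with $\Gamma$ smooth, so by induction $u\in W^{j,r}$ for all
$j$. Thus $u$ is a smooth parallel section that is orthogonal to itself, a
contradiction.
\end{proof}

\end{document}
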